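\documentclass[10pt]{article}
\usepackage{amsmath}

\newcommand{\nutev}{NuTeV}

\begin{document}

\title{THE STRANGE SEA ASYMMETRY IN THE NUCLEON\\
Upper limits for hadronic fluctuations of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Baryon-meson fluctuations give the nucleon a strange momentum
asymmetry $S^-$, usually calculated with an assumed wave function and a
fitted normalization or cut-off. For fluctuations that are isotropic in
the nucleon rest frame we derive an upper limit that needs neither. It
holds for every vertex function not exceeding the on-shell coupling,
and it is optimal. With a quark-counting ratio for the strange momentum
fractions of the $\Lambda$ and the kaon, the $\Lambda K$, $\Sigma K$
and $K^*$ fluctuations give $S^-<5.6\times10^{-4}$ at
$Q^2=20$~GeV$^2$, and $S^-<2.0\times10^{-4}$ for completely monotone
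form factors. These limits are three and eight times below the value of
the Gaussian fluctuation model, and leave at least 2.5 of the three
standard deviations of the \nutev\ anomaly. We also treat the two
standard light-front prescriptions, and bound $S^-$ by the strange
radius of the nucleon without using the coupling.
\end{abstract}

\section{Introduction}

The momentum asymmetry $S^-=\int_0^1dx\,x[s(x)-\bar s(x)]$ of the
strange sea enters the extraction of $\sin^2\theta_W$ from neutrino
scattering \cite{Davidson}. A positive value lowers the \nutev\ result,
which lies three standard deviations above the Standard Model
\cite{Zeller}. Fluctuations of the nucleon into a hyperon and a kaon
generate such an asymmetry \cite{ST,BM}. Alwall and Ingelman gave these
fluctuations a Gaussian momentum distribution and fitted their
probability to the strange sea. They found $S^-=1.65\times10^{-3}$ at
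$Q^2=20$~GeV$^2$, which removes one standard deviation
\cite{Alwall,AI04}, and later $(1.0$--$2.3)\times10^{-3}$ \cite{AI05}.

Other wave functions give values from about $-1\times10^{-3}$ to
$9\times10^{-3}$, as reviewed in \cite{Wang}. In particular,
Melnitchouk and Malheiro \cite{MM} and Cao and Signal \cite{CS} used
physical couplings with specific form factors, and found small
asymmetries whose sign depends on the form factor and the channels
included. Chiral effective theory gives
$-0.07\le10^3S^-\le1.12$ at 1~GeV$^2$ with a Pauli--Villars regulator
\cite{Wang}, and $0.9\le10^3S^-\le2.5$ with a nonlocal one
\cite{Salamu}. Strange form factors have also been used to constrain
chosen families of wave functions \cite{Hobbs,Sufian}. The dimuon
measurement, $(1.96\pm1.43)\times10^{-3}$ \cite{Mason}, is not precise
enough to settle the matter.

Each of these theoretical ranges comes from varying the parameters of
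one functional form. Here we maximize $S^-$ over the function itself.
The maximum is finite even without a cut-off, because only fluctuations
near threshold contribute with a positive sign, and the coupling
constant limits their probability. To our knowledge such limits have
not been given before. They are statements about two-body hadronic
fluctuations, not theorems of QCD.

%%%%%%%%%%%%%%%%%%%%
\section*{The model}
%%%%%%%%%%%%%%%%%%%%

We use the kinematics of \cite{Alwall,AI04} but drop the Gaussian. A
nucleon of mass $M_N$, at rest, fluctuates into a strange baryon $B$ of
mass $M$ and a meson $K$ of mass $m<M$. Both are on shell, with
opposite momenta of size $k$ and energies $E_B$, $E_K$. We write
\begin{equation}
W=E_B+E_K,\qquad W_\pm=M\pm m,\qquad \Delta=M^2-m^2,\qquad z=W^2-W_+^2 .
\end{equation}
The light-cone fraction of the meson is $y=(E_K+k\cos\theta)/W$. The
probability distribution $dP$ of the fluctuation is isotropic, so at
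fixed $W$ the fraction $y$ is uniform in $[\bar y-w,\bar y+w]$, where
\begin{equation}\label{eq:y}
\bar y=\frac{W^2-\Delta}{2W^2},\qquad
w=\frac kW=\frac{\sqrt{z(z+4Mm)}}{2W^2}.
\end{equation}

The sea is the convolution of this distribution with the parton
densities of the two hadrons, taken to be independent of the hadron
helicities. Only two moments of these densities matter for $S^-$,
\[
a_B=\int_0^1dx\,x(s-\bar s)_B,\qquad a_K=\int_0^1dx\,x(\bar s-s)_K .
\]
We assume $0<a_B<a_K$, as expected when the momentum is shared by three
valence quarks rather than two. One channel contributes
\begin{equation}\label{eq:S}
S^-=\int dP\,[a_B(1-y)-a_Ky].
\end{equation}
Through next-to-leading order, $S^-$, $a_B$ and $a_K$ evolve with the
same non-singlet factor. Equation~\eqref{eq:S} then holds at every
$Q^2$, and $a_B/a_K$ does not depend on the scale. Averaging over $y$
with Eq.~\eqref{eq:y} gives
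\begin{equation}\label{eq:SW}
S^-=\frac{a_K-a_B}{2}\int dP\;\frac{W_0^2-W^2}{W^2},\qquad
W_0^2=\Delta\,\frac{a_K+a_B}{a_K-a_B}.
\end{equation}
Thus every fluctuation heavier than $W_0$ makes the $\bar s$ harder
than the $s$, although the $s$ sits in the heavier hadron. Moreover,
$W_0>W_+$ only if $a_BM>a_Km$. \emph{A channel with $a_BM\le a_Km$ has
$S^-\le0$ for every wave function}, and may be omitted from an upper
limit.

For the remaining channels we express $dP$ through the vertex. For a
pseudoscalar coupling $g$ with form factor $G$, the squared vertex
summed over the baryon spin is $2M_N(E_B-M)g^2|G|^2$. Therefore
\begin{equation}\label{eq:dP}
dP=\frac{d^3k}{(2\pi)^3}\,
\frac{2M_N(E_B-M)\,g^2|G|^2}{8M_NE_BE_K\,(W-M_N)^2}
=\frac{g^2}{16\pi^2}\,\frac{k\,(E_B-M)}{W^2(W-M_N)^2}\,|G|^2\,dz ,
\end{equation}
where $dz=2W^2k\,dk/(E_BE_K)$. Any isotropic density can be written in
this way, with a suitable $G(W)$. The physical assumption is
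\begin{equation}\label{eq:G}
|G(W)|\le1\qquad\text{for }W\ge W_+ .
\end{equation}
It says that the structure of the hadrons does not raise the vertex
above its value at the nucleon pole, where $G=1$ by the definition of
$g$. If only $|G|\le G_{\max}$ is assumed, the limits based on
Eq.~\eqref{eq:G} are multiplied by $G_{\max}^2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Upper limits on the asymmetry}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We insert Eq.~\eqref{eq:dP} into Eq.~\eqref{eq:SW} and use
$E_B-M=(W-W_+)(W-W_-)/2W$. With $z_0=W_0^2-W_+^2>0$,
\begin{equation}\label{eq:kernel}
S^-=N\int_0^\infty dz\,z^{3/2}(z_0-z)\,R(z)\,|G|^2,
\end{equation}
\[
N=\frac{g^2(a_K-a_B)}{128\pi^2},\qquad
R(z)=\frac{(W-W_-)^{3/2}(W+W_-)^{1/2}}{(W+W_+)(W-M_N)^2\,W^6}.
\]
The integrand changes sign only at $z_0$. Hence, for every form factor
obeying Eq.~\eqref{eq:G},
\begin{equation}\label{eq:sharp}
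S^-\le N\int_0^{z_0}dz\,z^{3/2}(z_0-z)\,R(z).
\end{equation}
This is our main result. It cannot be improved, since a sharp cut-off
at $W_0$ gives equality.

To bound the integral in closed form, we show that $\ln R$ is convex in
$z$ if $W_-\le M_N$. This condition holds for $\Lambda K$, $\Sigma K$
and $\Sigma^*K$. For $W+c>0$,
\[
\frac{d^2}{dz^2}\ln(W+c)=-\frac1{4W^3}\left[\frac1{W+c}+\frac W{(W+c)^2}\right]
\]
is negative and increases with $c$. It follows that
$\frac32\ln(W-W_-)+\frac12\ln(W+W_-)-2\ln(W-M_N)$ is convex. So are the
remaining terms, $-\ln(W+W_+)$ and $-3\ln W^2$. A convex function lies
below its chord through $0$ and $z_0$ inside that interval, and above
it outside. With $\ell=\ln[R(0)/R(z_0)]>0$ we obtain
\begin{equation}\label{eq:chord}
(z_0-z)R(z)\le(z_0-z)\,R(0)\,e^{-\ell z/z_0}\qquad\text{for all }z\ge0 .
\end{equation}
Integrating in Eq.~\eqref{eq:sharp} gives
\begin{equation}\label{eq:L1}
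S^-\le L_1=\tfrac4{35}\,N R(0)\,z_0^{7/2}\,e^{-\ell}\,
{}_1F_1(2;\tfrac92;\ell),
\end{equation}
where ${}_1F_1(2;\frac92;\ell)=\sum_{j\ge0}(j+1)\ell^j/(\frac92)_j$.

Smooth form factors give less, because they cannot remove the negative
part without also reducing the positive part. Suppose that $|G|^2$ is
completely monotone in $W^2-M_N^2$. By Bernstein's theorem this means
\begin{equation}\label{eq:CM}
|G|^2=\int_0^\infty d\nu(b)\,e^{-b(W^2-M_N^2)}
\end{equation}
for a probability measure $\nu$. This class contains the exponentials
and all forms $[(\Lambda^2+M_N^2)/(\Lambda^2+W^2)]^p$, with any cut-off
$\Lambda$ and any $p>0$. Since $S^-$ is linear in $\nu$, its supremum
over the class equals its supremum over single Gaussians in $W$. For
one Gaussian, Eqs.~\eqref{eq:kernel} and \eqref{eq:chord} give
\begin{equation}\label{eq:L2}
S^-\le\Gamma(\tfrac52)\,NR(0)\,z_0^{7/2}\;
\frac{u-\frac52}{u^{7/2}}\;e^{-D(u-\ell)},\qquad
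u=\ell+bz_0,\quad D=\frac{W_+^2-M_N^2}{z_0}.
\end{equation}
The right-hand side is largest at the positive root of
$Du^2+\frac52(1-D)u-\frac{35}4=0$. Its value there, which we call
$L_2$, bounds $S^-$ for the whole class \eqref{eq:CM}.

\subsection*{A limit from the strange radius}

Assumption \eqref{eq:G} can be traded for an observable. We now ignore
spin, as is done in \cite{Alwall,AI04}, and describe the $\Lambda K$
fluctuation by an amplitude $\psi(z)$ of arbitrary shape and
normalization. Then $dP=|\psi|^2dy\,dz$, or $dP=\rho|\psi|^2dz$ with
$\rho=2w$ after integration over $y$. In light-front variables,
\[
W^2=\frac{k_\perp^2+m^2}{y}+\frac{k_\perp^2+M^2}{1-y},\qquad
k_\perp^2=W^2[w^2-(y-\bar y)^2].
\]
The strange Dirac form factor is the difference of the baryon and meson
overlaps,
\[
F_1^s(q_\perp^2)=\int\frac{dy\,d^2k_\perp}{\pi y(1-y)}\,\psi^*(y,k_\perp)
\big[\psi(y,k_\perp-yq_\perp)-\psi(y,k_\perp+(1-y)q_\perp)\big].
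\]
We assume that the two hadrons have the same intrinsic strange radius,
which then cancels in the slope. Expanding to order $q_\perp^2$, the
radius $\langle r_1^2\rangle^s=-6\,dF_1^s/dq_\perp^2$ is given by
\begin{equation}\label{eq:r}
-\langle r_1^2\rangle^s=\frac32\int dz\,\rho\,A\,|\psi'|^2,\qquad
A=\Big\langle\frac{4k_\perp^2}{y^2}-\frac{4k_\perp^2}{(1-y)^2}\Big\rangle_y .
\end{equation}
The average over $y$ is
$A=8W^2(\eta_K\coth\eta_K-\eta_B\coth\eta_B)$, with $\sinh\eta_K=k/m$
and $\sinh\eta_B=k/M$.

We first bound $A$ from below. Put $\chi=\eta_K+\eta_B$ and
$\delta=\eta_K-\eta_B$. Then
\[
z=2Mm(\cosh\chi-1),\qquad W^2\sinh\delta=\Delta\sinh\chi,\qquad
\tanh\tfrac\delta2=\epsilon\tanh\tfrac\chi2,
\]
where $\epsilon=W_-/W_+$. Using
$\chi/\sinh\chi=\int_0^\infty d\vartheta/(\cosh\vartheta+\cosh\chi)$
and setting $v=\tanh\frac\vartheta2$, $X=\tanh^2\frac\chi2$, we find
\begin{align*}
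A&=8W^2\,\frac{\delta\sinh\chi-\chi\sinh\delta}{\cosh\chi-\cosh\delta}
=\int_0^\infty\frac{8\Delta\sinh^2\chi\;d\vartheta}
{(\cosh\vartheta+\cosh\chi)(\cosh\vartheta+\cosh\delta)}\\
&=\frac{4\Delta z}{Mm}\int_0^1dv\,
\frac{(1-v^2)(1-\epsilon^2X)}{(1-v^2X)(1-v^2\epsilon^2X)} .
\end{align*}
The weight $1-v^2$ has integral $\frac23$ and mean
$\langle v^2\rangle=\frac15$. Dropping the last denominator and applying
Jensen's inequality, the integral is at least
$\frac23(1-\epsilon^2X)/(1-X/5)$. For $\Lambda K$ we have
$\epsilon^2=0.149<\frac15$, so
\begin{equation}\label{eq:A}
A\ge\frac{8\Delta}{3Mm}\,z .
\end{equation}

Next we complete a square, as in the usual proof of Hardy's inequality.
For $n>0$, an integration by parts gives
\[
0\le\int dz\,\rho z\Big|\psi'+\frac{n\psi}{W^2}\Big|^2
=\int dz\,\rho z|\psi'|^2
-\int dz\,|\psi|^2\Big[n\Big(\frac{\rho z}{W^2}\Big)'-\frac{n^2\rho z}{W^4}\Big].
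\]
Since $z+4Mm\le W^2$,
\[
\Big(\frac{\rho z}{W^2}\Big)'=\frac\rho{W^2}
\Big[\frac32+\frac z{2(z+4Mm)}-\frac{2z}{W^2}\Big]\ge\frac{3\rho W_+^2}{2W^4},
\]
and therefore
\begin{equation}\label{eq:hardy}
\int dz\,\rho z|\psi'|^2\ge\int\frac{dP}{W^2}
\Big[n(n+\tfrac32)\frac{W_+^2}{W^2}-n^2\Big].
\end{equation}
By the inequality of the arithmetic and geometric means, the bracket is
at least $\lambda(W_0^2-W^2)$ for any $\lambda>0$ satisfying
\begin{equation}\label{eq:lambda}
2W_+\sqrt{\lambda\,n(n+\tfrac32)}\ge n^2+\lambda W_0^2 .
\end{equation}
Combining Eqs.~\eqref{eq:SW} and \eqref{eq:r}--\eqref{eq:hardy}, we
obtain for every $\psi$
\begin{equation}\label{eq:L3}
S^-\le\frac{(a_K-a_B)Mm}{8\lambda\Delta}\,\big(-\langle r_1^2\rangle^s\big).
\end{equation}
If the intrinsic radii differ, $P\,(r_B^2-r_K^2)$ must be added to
$-\langle r_1^2\rangle^s$, where $P$ is the total probability of the
fluctuation.

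%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Comparison to data and to other calculations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We work at $Q^2=20$~GeV$^2$, with $M_N=0.938$~GeV and $m=0.494$~GeV.
The strange momentum fraction of the kaon is about $1/3$ at 4~GeV$^2$
\cite{kaon} and decreases with the scale, so we take $a_K=0.30$. Quark
counting gives $a_\Lambda/a_K=2/3$, or $a_\Lambda=0.20$.

For comparison, the valence fractions of the proton are
$U_v\approx0.25$ and $D_v\approx0.10$. Flavour symmetry would give
$a_\Lambda=(2U_v-D_v)/3\approx0.13$, about 0.6 of the corresponding
fraction in the pion. It would also give $a_\Sigma=D_v$, while equal
sharing gives $a_{\Sigma^*}=(U_v+D_v)/3$. We increase the last two by
the same factor 1.5 as $a_\Lambda$. By Eq.~\eqref{eq:S}, all limits
remain valid for smaller $a_K$ and smaller ratios $a_B/a_K$.

The couplings in Table~\ref{tab} are summed over charge states. Those
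of $\Lambda$ and $\Sigma$ are rounded SU(3) values. The $\Sigma^*K$
state is also a $P$ wave, and we describe it by Eq.~\eqref{eq:dP} with
$g^2/(M+M_N)^2$ equal to $3/2$ of the $\Lambda$ value. This is a rough
estimate from SU(3) and the $\Delta(1232)$ width.

\begin{table}[h]
\begin{center}
\begin{tabular}{l|ccc|cccc|cc}
 & $M$ & $g^2/4\pi$ & $a_B$ & $z_0$ & $R(0)$ & $\ell$ & $u$ & $10^4L_1$ & $10^4L_2$\\
\hline
$\Lambda K$ & 1.116 & 14 & 0.20 & 2.415 & 0.05793 & 2.611 & 3.037 & 5.53 & 1.92\\
$\Sigma K$ & 1.193 & 4 & 0.15 & 0.692 & 0.03477 & 0.861 & 2.743 & 0.05 & 0.01\\
$\Sigma^*K$ & 1.385 & 27 & 0.175 & 2.831 & 0.01116 & 2.110 & 2.973 & 5.7 & 0.9
\end{tabular}
\end{center}
\caption{\label{tab} Inputs and intermediate values in GeV units, and
the limits \eqref{eq:L1} and \eqref{eq:L2} rounded upwards.}
\end{table}

With $a_{K^*}=a_K$ we have $a_{K^*}m_{K^*}=0.27$~GeV, which exceeds
$a_BM$ for all three baryons. The $K^*$ channels can therefore only
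lower $S^-$, whatever their couplings. For the $\Lambda K$, $\Sigma K$
and $K^*$ fluctuations named in \cite{Alwall} we find
\begin{equation}\label{eq:result}
S^-<5.6\times10^{-4}\ \ \text{for all }|G|\le1,\qquad
S^-<2.0\times10^{-4}\ \ \text{for the class \eqref{eq:CM}}.
\end{equation}
Both are below the whole range of \cite{AI05}. They are also below the
upper end of the chiral range of \cite{Wang}, which is about
$8\times10^{-4}$ at this scale. Adding $\Sigma^*K$ raises them to
$11.3\times10^{-4}$ and $2.9\times10^{-4}$.

The most sensitive input is $a_\Lambda/a_K$. For a ratio of 0.6, the
$\Lambda K$ limits are $(L_1,L_2)=(1.6,\,0.11)\times10^{-4}$. For 0.7
they are $(9.6,\,5.7)\times10^{-4}$. For 0.75 the closed forms no
longer exclude $1.65\times10^{-3}$. A lattice determination of this
ratio would thus be valuable.

One can see directly why the Gaussian model exceeds the limit. With our
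moments, the weight of $dP$ in Eq.~\eqref{eq:SW} is at most
$(a_BM-a_Km)/W_+=0.047$, so $S^-=1.65\times10^{-3}$ needs $P>0.035$. A
Gaussian of width 100~MeV \cite{Alwall} puts 97\% of this at
$k<0.3$~GeV. Writing $E_B-M=k^2/(E_B+M)$ in Eq.~\eqref{eq:dP} and
taking the denominators at threshold gives $dP\le4.1\,|G|^2k^4dk$ in
GeV units. For $|G|\le1$ that region holds a probability of at most
0.002. The Gaussian model would need a vertex more than four times the
on-shell one.

The strange radius gives an independent test. Condition
\eqref{eq:lambda} holds for $n=1.4$ and $\lambda=0.66$~GeV$^{-2}$,
since $5.270>5.265$. Equation~\eqref{eq:L3} then reads
$S^-\le-\langle r_1^2\rangle^s/(3.7~{\rm fm}^2)$. The lattice values
$\langle r_E^2\rangle^s=-0.0046(15)$~fm$^2$ and $\mu^s=-0.020(12)$
\cite{Mainz} give
\[
\langle r_1^2\rangle^s=\langle r_E^2\rangle^s-\frac{3\mu^s}{2M_N^2}
=-0.0033(17)~{\rm fm}^2,
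\]
so that the upper limit is $(0.9\pm0.5)\times10^{-3}$. This is weaker
than Eq.~\eqref{eq:result}, but it uses neither $g$ nor
Eq.~\eqref{eq:G}. Newer lattice results \cite{ETMC} can be inserted in
the same way.

\subsection*{Light-front prescriptions}

Many calculations use a distribution that is not isotropic
\cite{ST,Wang,MM,CS,HSS},
\begin{equation}\label{eq:LF}
dP=\frac{g^2}{16\pi^2}\,|G|^2\,
\frac{\tau+(M-M_N)^2}{(\tau+m^2)^2}\;y\,dy\,d\tau,\qquad
\tau+m^2=y(W^2-M_N^2),
\end{equation}
where $-\tau$ is the squared four-momentum of the kaon. The same method
applies, and we carry it out for $\Lambda K$. The weight in
Eq.~\eqref{eq:S} is $(a_B+a_K)(y_0-y)$, with $y_0=a_B/(a_B+a_K)=0.4$.

If $G$ depends on $W$, integration over $y$ at fixed $W$ gives
\[
S^-=\frac{g^2(a_B+a_K)}{16\pi^2}\int_0^\infty dz\,\sqrt z\,C(z)\tilde R(z)|G|^2,
\qquad \tilde R=\frac{\sqrt{z+4Mm}}{W^6(W^2-M_N^2)^2},
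\]
where, in GeV units,
\begin{align*}
C&=W^4\Big\{\big[\bar y(W^2-M_N^2)-m^2+(M-M_N)^2\big](y_0-\bar y)
-\tfrac13w^2(W^2-M_N^2)\Big\}\\
&=0.19595-0.0483z-0.3496z^2-0.1333z^3\;\le\;0.196\,(1-2.5z^2).
\end{align*}
Only $z<z_1=\sqrt{0.4}$ can contribute positively. The function
$\tilde R$ is log-convex, because $z+4Mm\ge W^2-M_N^2$. It therefore
lies below the straight line from $\tilde R(0)=0.0291$ to
$\tilde R(z_1)=0.00914$. For $|G|\le1$ the integral is at most
$0.196\cdot\frac8{21}z_1^{3/2}[\frac8{15}\tilde R(0)+\frac7{15}\tilde R(z_1)]$,
which gives
\begin{equation}
S^-<4.2\times10^{-4}.
\end{equation}
The first $\Lambda K$ limit thus holds in this prescription as well.

If $G$ depends on $\tau$, then $0<y<y_m$ at fixed $\tau$, where
$\tau=y_mM^2/(1-y_m)-y_mM_N^2$. This gives
\begin{equation}\label{eq:t}
S^-=\frac{g^2(a_B+a_K)}{16\pi^2}\int_0^1dy_m\,\frac{d\tau}{dy_m}\,|G|^2\,
\frac{\tau+(M-M_N)^2}{(\tau+m^2)^2}\,\frac{y_m^2}2\Big(y_0-\frac{2y_m}3\Big).
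\end{equation}
The optimal limit is again finite, and is reached by cutting at
$y_m=\frac32y_0$. It is much higher, about $4.5\times10^{-3}$, because
such form factors favour small $y$. In this prescription $|G|\le1$
alone does not exclude a large asymmetry.

Hadroproduction data reduce this value. Wang et al.\ \cite{Wang} fit
$pp\to\Lambda X$ for $y<0.35$ with a Pauli--Villars mass $\mu=545$~MeV,
and regard the fit as an upper limit on kaon exchange. We therefore
impose $|G|^2\le1-(\tau+m^2)^2/(\tau+\mu^2)^2$ for $y_m<0.35$, and
assume only that $|G|$ does not increase beyond. The integrand of
Eq.~\eqref{eq:t} at $y_m=0.1,\ldots,0.5$ is then at most about
$(0.29,\,1.52,\,3.04,\,4.15,\,4.01)\times10^{-3}$, and it vanishes at 0
and 0.6. With the chiral coupling $g^2/4\pi\approx16$, the limit is
approximately $9\times10^{-4}$. This number and the preceding one are
Simpson-rule estimates with step 0.1.

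%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection*{The \nutev\ anomaly and the largest possible shift}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The \nutev\ value $\sin^2\theta_W=0.2277\pm0.0016$ exceeds the Standard
Model value used in \cite{Alwall}, $0.2227\pm0.0004$, by 0.0050. In the
Paschos--Wolfenstein ratio a strange asymmetry requires the correction
\cite{Davidson}
\begin{equation}
\delta\sin^2\theta_W=-\Big(1-\frac73\sin^2\theta_W\Big)\frac{S^-}{U_v+D_v}
\approx-1.4\,S^- .
\end{equation}
We use this idealized coefficient and have not folded in the \nutev\
acceptance. For the distribution of \cite{Alwall}, that folding
corresponds to a coefficient $-1.0$. The asymmetry generated by
three-loop evolution is negative \cite{Catani}, so it does not raise
the limits.

By Eq.~\eqref{eq:result}, $\sin^2\theta_W$ is lowered by less than
$0.0008$ for any $|G|\le1$, and by less than $0.0003$ for completely
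monotone form factors. The Gaussian model gave $0.0017$. At least
$2.5\sigma$ and $2.8\sigma$ of the discrepancy remain, or about
$2.1\sigma$ and $2.8\sigma$ if $\Sigma^*K$ is added.

These limits do not cover higher hyperon resonances, fluctuations into
three or more hadrons, or the contact terms at $x=0$ of chiral
effective theory \cite{Wang,Salamu}. Nor do they point to new physics,
since charge symmetry violation and nuclear effects also shift the
\nutev\ result \cite{Bentz}. They show that, for the inputs above, no
choice of wave function lets an isotropic $\Lambda K$ fluctuation with
at most the on-shell coupling remove one standard deviation of the
anomaly.

\begin{thebibliography}{99}
\bibitem{Davidson} S.~Davidson, S.~Forte, P.~Gambino, N.~Rius and A.~Strumia, JHEP 0202 (2002) 037.
\bibitem{Zeller} G.~P.~Zeller et al., Phys. Rev. Lett. 88 (2002) 091802.
\bibitem{ST} A.~I.~Signal and A.~W.~Thomas, Phys. Lett. B 191 (1987) 205.
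\bibitem{BM} S.~J.~Brodsky and B.-Q.~Ma, Phys. Lett. B 381 (1996) 317.
\bibitem{Alwall} J.~Alwall, \emph{Sea quark asymmetries in the nucleon}, hep-ph/0412286.
\bibitem{AI04} J.~Alwall and G.~Ingelman, Phys. Rev. D 70 (2004) 111505.
\bibitem{AI05} J.~Alwall and G.~Ingelman, Phys. Rev. D 71 (2005) 094015.
\bibitem{Wang} X.~G.~Wang, C.-R.~Ji, W.~Melnitchouk, Y.~Salamu, A.~W.~Thomas and P.~Wang, Phys. Lett. B 762 (2016) 52, arXiv:1602.06646.
\bibitem{MM} W.~Melnitchouk and M.~Malheiro, Phys. Lett. B 451 (1999) 224.
\bibitem{CS} F.-G.~Cao and A.~I.~Signal, Phys. Lett. B 559 (2003) 229.
\bibitem{Salamu} Y.~Salamu, C.-R.~Ji, W.~Melnitchouk, A.~W.~Thomas, P.~Wang and X.~G.~Wang, Phys. Rev. D 100 (2019) 094026.
\bibitem{Hobbs} T.~J.~Hobbs, M.~Alberg and G.~A.~Miller, Phys. Rev. C 91 (2015) 035205.
\bibitem{Sufian} R.~S.~Sufian et al., Phys. Rev. D 98 (2018) 114004.
\bibitem{Mason} D.~Mason et al., Phys. Rev. Lett. 99 (2007) 192001.
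\bibitem{kaon} C.~Alexandrou et al., Phys. Rev. Lett. 134 (2025) 131902.
\bibitem{Mainz} D.~Djukanovic, K.~Ottnad, J.~Wilhelm and H.~Wittig, Phys. Rev. Lett. 123 (2019) 212001.
\bibitem{ETMC} C.~Alexandrou et al., arXiv:2603.26591.
\bibitem{HSS} H.~Holtmann, A.~Szczurek and J.~Speth, Nucl. Phys. A 596 (1996) 631.
\bibitem{Catani} S.~Catani, D.~de~Florian, G.~Rodrigo and W.~Vogelsang, Phys. Rev. Lett. 93 (2004) 152003.
\bibitem{Bentz} W.~Bentz, I.~C.~Clo\"et, J.~T.~Londergan and A.~W.~Thomas, Phys. Lett. B 693 (2010) 462.
\end{thebibliography}

\end{document}
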